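\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal T}
\newcommand{\Tenv}{\mathcal T_{\rm env}}
\newcommand{\Cone}{\mathcal C}
\begin{document}

\title{A sharp delay threshold separates Arrhenius from logarithmic escape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal escape from a well takes a time exponential in the barrier height. A delay in the restoring force was recently found to make this time logarithmic for harmonic and hardening wells, while softening wells were expected to remain activated. We prove that every well of positive curvature, symmetric or not, has a finite critical delay. The mean escape time is exponential below it and logarithmic above it. For symmetric wells the critical delay is given by a quadrature, and it can far exceed the delay that destabilizes the minimum. Above threshold we obtain the mean and the distribution up to errors that vanish with the noise, and find a log-periodic intercept. At large delay the distributional law extends to nonconvex wells, including those that end at a barrier top.
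\end{abstract}

\maketitle

\emph{Introduction.}---A particle in a well of depth $\Delta U$, driven by noise of strength $D$, escapes after a time of order $e^{\Delta U/D}$ \cite{kramers,hanggi}. When the force acts with a delay, the barrier changes, but escape stays exponentially slow as long as an equilibrium or a periodic orbit holds the particle \cite{guillouzic,geiss,lipshutz}. Departure from an unstable state takes only a logarithmic time \cite{suzuki,kifer,bakhtin}.

Podgaetsky, Kumar, Pal and Shpielberg \cite{source} connected these two regimes. Once the delay $s$, in units of the relaxation time, exceeds $\pi/2$, the minimum amplifies thermal noise into a growing oscillation, which they call a slingshot. For a harmonic trap they derived $\langle\T\rangle=A(s)\ln(\Delta U/D)+B(s)$ and a Gumbel law, approximating the phase of the oscillation as uniform. For hardening wells they supported the same slope by a scaling argument and simulations. For softening wells they anticipated a limit cycle followed by activated escape, and left that case aside.

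Two questions lie beyond a local analysis. For which wells and delays does the oscillation reach the wall? And when it typically does, can rare trajectories that linger on other orbits dominate the mean?

In this \textit{Letter} we answer both for all wells of positive curvature, at every delay but the critical one. We also prove that a long enough delay makes the typical escape time logarithmic in nonconvex wells. We build on the theory of slow oscillations in noiseless delay equations \cite{ky74,ky75,nussbaum,mp,mps,lopez}. Our treatment of the initial amplification follows Bakhtin's \cite{bakhtin} for finite-dimensional diffusions with a real leading eigenvalue.

\emph{Model.}---We measure time in units of the relaxation time at the minimum and study
\begin{equation}
dx=-f\big(x(t-s)\big)\,dt+\epsilon\,dW,\qquad \epsilon=\sqrt{2D},
\label{model}
\end{equation}
where $f=U'$, $W$ is a Wiener process, and $x=W=0$ for $t\le0$. The escape time $\T$ is the first time at which $|x|=L$.

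By a \emph{well} we mean any $U\in C^3[-L,L]$ with $U(0)=0$, $U''(0)=1$ and $xf(x)>0$ for $0<|x|<L$. The force may vanish at the walls. We call the well \emph{convex} if $U''>0$ on $[-L,L]$, and set $\Delta U=\min U(\pm L)$. We extend $f$ to the line with bounded first and second derivatives, keeping $f'>0$ in the convex case.

The limit is $D\to0$ at fixed $U$ and $s$, which is equivalent to raising the barrier at fixed shape and $s$. The letters $c,C$ denote positive constants independent of $D$.

\emph{Instability and cycles.}---The linearized equation has the characteristic equation $z=-e^{-sz}$. For $s<\pi/2$ all roots are stable. For $s>\pi/2$ the roots of largest real part are a simple pair $z,\bar z$, with $z=\mu+i\omega$, $\mu>0$ and $\pi/2<\omega s<\pi$ \cite{diekmann}.

For $s>\pi/2$, each phase $\theta$ labels a solution of the full noiseless equation with
\begin{equation}
X_\theta(t)=Le^{\mu t}\big[\cos(\omega t+\theta)+o(1)\big],\qquad t\to-\infty
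\label{ray}
\end{equation}
(see End Matter). We call it a \emph{ray}, and write $h(\theta)$ for the first time at which $|X_\theta|=L$.

A solution is \emph{slow} if, from some time on, its zeros are more than one delay apart. Between successive zeros $t_k$ and $t_{k+1}$ it makes one \emph{swing}: $|x|$ rises to an amplitude $a_k$ at time $t_k+s$ and then falls. A \emph{cycle} is a nonconstant slow periodic solution of the noiseless equation, and a solution is \emph{confined} if it stays in $[-L,L]$. For a convex well we define
\begin{equation}
s_*=\sup\Big(\{\tfrac\pi2\}\cup\{\text{delays with a confined cycle}\}\Big).
\label{sstar}
\end{equation}

We use two theorems of Mallet-Paret and Sell \cite[Thms.~2.1, 7.1]{mps}, valid for $f'>0$. First, the limit set of a bounded noiseless solution is either one nonconstant periodic orbit, or consists of solutions that tend to $0$ as $t\to\pm\infty$. Second, a nonconstant periodic solution moves monotonically between one maximum and one minimum per minimal period.

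\emph{The escape law.}---The noise selects a ray through the Gaussian seed
\begin{equation}
\zeta=Re^{-i\varphi}=\frac{2\epsilon}{1+sz}\int_0^\infty e^{-zt}\,dW(t).
\label{seed}
\end{equation}
As in \cite{source}, let $\Tenv=\mu^{-1}\ln(L/R)$ be the time at which the linear envelope meets the wall. The phase at that time is $\theta=\omega\Tenv-\varphi$. Our results are the following.

(I) \emph{In a convex well with $0<s<s_*$, one has $e^{c/D}\le\langle\T\rangle\le e^{C/D}$ for small $D$.}

(II) \emph{In a convex well $s_*$ is finite. For $s>s_*$,}
\begin{equation}
\T=\Tenv+h(\theta)+o(1),
\label{pathlaw}
\end{equation}
\emph{where $h$ is bounded and the mean absolute error tends to zero. Consequently}
\begin{align}
\langle\T\rangle&=\frac{\Lambda+\gamma_E}{2\mu}+\langle h(\theta)\rangle+o(1),
\label{law}\\
\Lambda&=\ln\left[\frac{L^2}{2D}\,\frac{\mu|z|\,|1+sz|^2}{|z|+\omega}\right].
\label{Lambda}
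\end{align}
\emph{Here $\gamma_E$ is Euler's constant, and $\langle h(\theta)\rangle$ is the periodic function of $\Lambda$ in Eq.~\eqref{fourier}.}

(III) \emph{In any well, Eq.~\eqref{pathlaw} holds in probability for all $s>s_0$, with $s_0$ given in Eq.~\eqref{s0}. Every quantile of $\T$ is then $(2\mu)^{-1}\ln(\Delta U/D)+O(1)$.}

The slope is always $A(s)=1/2\mu$, the value found in \cite{source}. The shape of the well sets the intercept and the delay at which the law begins. We first prove (I), then evaluate $s_*$ and treat large delays. The End Matter completes the proofs of (II) and (III).

\emph{Trapping below threshold.}---The idea is that a cycle with a longer delay forms a barrier for the dynamics with a shorter one. This is a phase-plane comparison of the kind introduced by Kaplan and Yorke \cite{ky75}.

Let $\pi/2\le s<s_*$, and take a confined cycle $p$ with delay $\sigma>s$. The curve $(p(t),p(t-\sigma))$ consists of a graph $y_+(x)>0$, traced while $p$ descends, and a graph $y_-(x)<0$, traced while it ascends. The graphs meet on the axis $y=0$ and bound a closed region $\Omega$ around the origin.

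We claim that no noiseless solution with delay $s$ has $(x(t),x(t-s))\in\Omega$ for all $t\le0$ and touches $\partial\Omega$ at $t=0$. Suppose one does, and shift $p$ so that
\begin{equation}
\big(x(0),x(-s)\big)=\big(p(0),p(-\sigma)\big).
\label{contact}
\end{equation}
Since $f$ increases, $x$ never descends or ascends faster than $p$ does at the same position. Hence $p$ is not monotone on $[-\sigma,0]$, for $x$ would have covered the same distance in less time. So $p$ has a zero in $(-2\sigma,-\sigma)$.

Say $p(-\sigma)>0>p(-2\sigma)$; the opposite case is analogous. The function $y_+(x(t))-x(t-s)$ is nonnegative for $t\le0$ and vanishes at $0$. Its derivative there, $f(x(-2s))-f(p(-2\sigma))$, cannot be positive. Therefore
\[
x(-2s)\le p(-2\sigma)=y_-\big(x(-s)\big).
\]
Because $(x(-s),x(-2s))\in\Omega$, equality holds, and the contact \eqref{contact} also occurs one delay earlier. By induction $p$ has a zero in every interval $(-(j+1)\sigma,-j\sigma)$, $j\ge1$. This is impossible for a periodic function whose zeros are more than $\sigma$ apart, and the claim follows.

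Call the noise \emph{$\delta$-quiet} up to time $t$ if $\epsilon W$ varies by at most $\delta$ on every unit interval before $t$. By the Gaussian tail bound,
\begin{equation}
P(\text{not $\delta$-quiet up to }t)\le C(1+t)\,e^{-c\delta^2/D}.
\label{quiet}
\end{equation}
For some $\delta>0$, quiet noise cannot bring $(x(t),x(t-s))$ to $\partial\Omega$. Otherwise, let $\delta\to0$ and shift the first contact times to zero. The Arzel\`a--Ascoli theorem then yields a noiseless solution that violates the claim. Escape requires such a contact, so Eq.~\eqref{quiet} bounds $P(\T\le t)$ and gives $\langle\T\rangle\ge e^{c/D}$.

For $s<\pi/2$ the linear response function is integrable. A bounded noiseless solution on $t\le0$ then obeys $\sup|x|\le C\sup|x|^2$, and the same argument applies with a small interval in place of $\Omega$.

Finally, a noise increment above $2L+\max_{[-L,L]}|f|$ in one time unit forces escape. It has probability at least $e^{-C/D}$, independently in each unit. This proves (I).

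\emph{The threshold of a symmetric well.}---For an even convex well,
\begin{equation}
s_*=\max_{0\le a\le L}Q(a),\qquad Q(a)=\int_0^a\frac{dx}{f(y_a(x))},
\label{threshold}
\end{equation}
where $y_a(x)\ge0$ solves $U(x)+U(y_a)=U(a)$, and $Q(0)=\pi/2$. In the variable $r=\sqrt{2U}$, with $w(r)=dx/dr=\sqrt{2U}/f$ and $r_a=\sqrt{2U(a)}$,
\begin{equation}
Q(a)=\int_0^{\pi/2}w(r_a\cos\alpha)\,w(r_a\sin\alpha)\,d\alpha .
\label{Qw}
\end{equation}

The inequality $s_*\ge\max Q$ comes from the construction of Kaplan and Yorke \cite{ky74}. The planar flow $\dot x=-f(y)$, $\dot y=f(x)$ conserves $U(x)+U(y)$ and is invariant under a quarter turn. Its orbit of amplitude $a$ thus has $y(t)=x(t-Q(a))$, and is a cycle with delay $Q(a)$.

The reverse inequality is part of L\'opez-Nieto's classification \cite{lopez} when $Q$ is nowhere locally constant. Here is a direct proof without that condition. Let $p$ be a confined cycle with delay $\sigma>\max Q$. The function $H(t)=U(p(t))+U(p(t-\sigma))$ has a minimum $U(a)$ with $0<a\le L$, so $|\dot p|\ge f(y_a(p))$ whenever $|p|\le a$.

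Let $t$ minimize $H$. If $p$ were monotone on $[t-\sigma,t]$, the speed bound would give
\[
\sigma\le\Big(\int_0^{|p(t)|}+\int_0^{|p(t-\sigma)|}\Big)\frac{dx}{f(y_a(x))}=Q(a),
\]
where the equality is the symmetry $\alpha\to\pi/2-\alpha$ of Eq.~\eqref{Qw}. So $p$ is not monotone there, and $p(t-\sigma)p(t-2\sigma)<0$. The condition
\[
0=\dot H=-f(p(t-\sigma))\big[f(p(t))+f(p(t-2\sigma))\big]
\]
now gives $p(t-2\sigma)=-p(t)$, so $t-\sigma$ also minimizes $H$. Repeating the argument gives $p(t-2\sigma)p(t-3\sigma)<0$ and $p(t-3\sigma)=-p(t-\sigma)$. These signs are incompatible, which proves Eq.~\eqref{threshold}.

In a hardening well $U''\ge1$, so $f^2\ge2U$, $w\le1$ and $s_*=\pi/2$. Result (II) therefore proves the slope reported for all four potentials of \cite{source}, at every $s>\pi/2$.

In a softening well $U''$ decreases with $|x|$, so $f^2\ge2UU''$ and $w$ increases. Then $Q$ increases, as is known \cite{nussbaum}, and $s_*=Q(L)$. For example, $U=\ln\cosh x$ has $f(y_a)^2=1-\cosh^2x/\cosh^2a$. Substituting $\sinh x=\sinh a\cos\alpha$ gives
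\begin{equation}
s_*=K(\tanh L),
\end{equation}
where $K(k)$ is the complete elliptic integral of modulus $k$. At large $L$ this is $L+\ln2+o(1)$. The activated route anticipated in \cite{source} occupies the window $\pi/2<s<s_*$, and the slingshot takes over beyond it.

\emph{Universality at large delay.}---Take any well, $s\ge4$, and a swing of a slow noiseless solution with $a_k<L$. The swing ends, since otherwise $x$ would decay monotonically to zero, against fact (F2) of the End Matter. Integrating the equation between two turning points gives
\begin{equation}
a_k+a_{k+1}=\int_{t_k}^{t_{k+1}}|f(x)|\,dt .
\label{swing}
\end{equation}

Suppose $m\le f(x)/x\le M$ on this swing, so that $M\ge1$. Let $r$ be the time $|x|$ takes to fall from $a_k$ to $a_k/2$. If $r\ge\sqrt s$, the swing has $\int|x|\,dt\ge a_k\sqrt s/2$. If $r<\sqrt s\le s/2$, then
\[
\frac{a_k}{2}=\int_{t_k}^{t_k+r}|f(x)|\,dt\le M\sqrt s\;|x(t_k+r)| .
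\]
Since $|x|$ keeps rising for at least $s/2$ after $t_k+r$, we get $\int|x|\,dt\ge a_k\sqrt s/4M$. In both cases
\begin{equation}
a_{k+1}\ge g\,a_k,\qquad g=\frac{m\sqrt s}{4M}-1 .
\label{gain}
\end{equation}
In a convex well we can choose $m>0$ and $M$ for all of $[-L,L]$. No cycle is confined once $g>1$, so $s_*\le64(M/m)^2$.

In a general well, choose $\bar a<L$ with $\frac12\le f'\le2$ on $[-\bar a,\bar a]$, and put $\bar U=\min U(\pm\bar a)$. Let
\begin{equation}
s>s_0=256\,\big(1+4L^2/\bar U\big)^2,
\label{s0}
\end{equation}
so that $g=\sqrt s/16-1>4L^2/\bar U>1$. Rays are slow (End Matter), so their amplitudes grow by Eq.~\eqref{gain} up to a first swing with $a_k>\bar a$.

If $a_k\ge L$, the ray has reached the wall. If not, then $a_{k-1}<L/g$, and swing $k$ rises at a speed below $2L/g$. Its rise alone contributes at least $g\bar U/2L>2L$ to Eq.~\eqref{swing}, whence $a_{k+1}>L$. Every ray therefore reaches a wall. It can first arrive with zero velocity only if $a_k=L$, and then all its earlier swings lie in $[-\bar a,\bar a]$. These are the two properties needed for (III).

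\emph{Distribution and intercept.}---The seed has $\langle|\zeta|^2\rangle=4D/(\mu|1+sz|^2)$ and $\langle\zeta^2\rangle=4D/[z(1+sz)^2]$. Matching these moments, we can write
\begin{equation}
\zeta=L\,e^{-(\Lambda+i\chi)/2}\sqrt E\,\big(e^{i\alpha}+\kappa e^{-i\alpha}\big),
\label{polar}
\end{equation}
with $\kappa=\mu/(|z|+\omega)$ and $\chi=\arg[z(1+sz)^2]$. Here $E$ is exponential with unit mean, and $\alpha$ is an independent uniform angle. Equation~\eqref{pathlaw} becomes
\begin{equation}
2\mu\T=\Lambda-\ln E-\ln|1+\kappa e^{2i\alpha}|^2+2\mu h(\theta)+o(1).
\label{dist}
\end{equation}
The variable $-\ln E$ is standard Gumbel, with mean $\gamma_E$. The next two terms are the exact corrections to the Gumbel law. The first of them has mean zero because $\kappa<1$, which gives Eq.~\eqref{law}.

Set $\beta=\mu/\omega$ and $h_n=\frac1{2\pi}\int_0^{2\pi}h(\theta)e^{-2in\theta}d\theta$. Then (End Matter)
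\begin{align}
\langle h(\theta)\rangle&=h_0+2\,{\rm Re}\sum_{n\ge1}h_nS_n\,e^{in(\Lambda/\beta-\chi)},
\label{fourier}\\
S_n&=\frac{\kappa^n}{n!}\,\Gamma\big(n+1-\tfrac{in}{\beta}\big)\,
{}_2F_1\big(\tfrac{in}{\beta},n+\tfrac{in}{\beta};n+1;\kappa^2\big).\nonumber
\end{align}
The intercept is thus periodic in $\ln(\Delta U/D)$, with period $2\pi\beta$. Similar oscillations are known for escape through an unstable limit cycle \cite{maier,berglund}.

For the harmonic trap, $L^2/2=\Delta U$ and $h_0$ is the mean lag $\mathcal W(\beta)/\omega$ of \cite{source}. Their uniform-phase approximation therefore gives exactly the period average of the intercept, at every $s>\pi/2$. One factor differs: where their Eq.~(10) prints $1/(2\,{\rm Re}\,z)$ inside the logarithm, Eq.~\eqref{Lambda} gives $({\rm Re}\,z)/2$, as $\langle R^2\rangle\propto D/\mu$ requires.

The oscillation does not vanish identically. As $s\downarrow\pi/2$ in the harmonic trap, $h$ tends to a sawtooth with $|h_1|=1/2$. Also $\kappa\sim\beta/2$, and the hypergeometric series in $S_1$ tends to $2J_1(1)$, with $J_1$ the Bessel function. By Stirling's formula the first harmonic has an amplitude asymptotic to $J_1(1)\sqrt{2\pi/\beta}\,e^{-\pi/2\beta}$. This is nonzero, but so small that a constant intercept is an excellent approximation near threshold.

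\emph{Discussion.}---In a convex well, escape becomes logarithmic once the minimum is unstable and no cycle fits between the walls. For even hardening wells the first condition implies the second. For softening wells the two thresholds separate, so a delay scan of the kind proposed in \cite{source} measures two things. The slope gives the curvature at the minimum, while the onset of logarithmic escape gives $Q(L)$, which depends on the whole well.

Results (I) and (III) also bracket the transition for a true barrier. Take $U=1-\cos x$ and $L=\pi$. Applying (I) to convex subintervals shows that escape is activated for $s<Q(\pi/2)=\frac43K(\frac13)\simeq2.16$, well past $\pi/2$. For $s>s_0$ its typical duration is logarithmic.

Several points remain open. The bound $s_0$ is crude, and for nonconvex wells we control the distribution but not the mean. We have not computed the activation barrier in (I), nor the escape time exactly at $s=s_*$.

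\onecolumngrid
\begin{center}\textbf{END MATTER}\end{center}
\twocolumngrid

\noindent\emph{Slow solutions:}
The \emph{segment} $u_t$ is the restriction of $u$ to $[t-s,t]$. Let $\Cone$ be the set of continuous segments with at most one sign change. It is closed under uniform limits and under multiplication by real numbers. Consider
\begin{equation}
\dot u(t)=-b(t)\,u(t-s),\qquad b>0\text{ continuous}.
\label{lin}
\end{equation}
A noiseless solution inside a well obeys this equation, with $b=f(x)/x$ taken at $t-s$. Where $f'>0$, so does the difference of two solutions with the same noise increments. We need four facts, the first of which is classical \cite{mp,walther}.

(F1) \emph{If $u_0\in\Cone\setminus\{0\}$, then $u_t\in\Cone$ for all $t\ge0$. Some $u_t$ with $t\le4s$ has no zero, and $u$ is slow from the start of that segment on.}

No segment vanishes identically, because Eq.~\eqref{lin} would propagate this back to $u_0$. Up to sign, $u\le0$ on $[-s,r)$ and $u\ge0$ on $[r,0]$. Then $u\ge0$ on $[r,r+s]$, and $u$ is nonincreasing on $[r+s,r+2s]$. Either it is positive there, or it has a first zero $r_1$ there.

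In the latter case $u(r_1+s)<0$. If $r_2$ is the last zero before $r_1+s$, then $u<0$ on $(r_2,r_2+s]$ and slightly beyond. Both cases give a zero-free segment by time $4s$, with all earlier segments in $\Cone$. After each later zero, $|u|$ increases strictly for a time $s$. This proves (F1).

Since $\pi/\omega>s$, Eq.~\eqref{ray} has zero-free segments at arbitrarily early times. Rays are therefore slow until they reach a wall, and forever in a convex well.

(F2) \emph{If $s>\pi/2$ and $b(t)\to1$, every slow solution of Eq.~\eqref{lin} is unbounded.}

For $b\equiv1$, the quantity
\[
\Pi(t)=u(t)-\int_0^s e^{-zr}u(t-s+r)\,dr
\]
obeys $\dot\Pi=z\Pi$. On a zero-free segment ${\rm Im}\,\Pi\ne0$, because $\omega s<\pi$. So $u$ is unbounded.

For $b\to1$, the zeros never cease. Indeed, an eventually positive $u$ would decrease, giving $u(t+s)\le u(t)(1-\int_t^{t+s}b)<0$ at large $t$. If $u$ is bounded, pick arbitrarily late swings $k$ with $a_j\le2a_k$ for all $j\ge k$. The functions $u(t_k+s+\cdot)/a_k$ are uniformly bounded and Lipschitz on $[0,\infty)$. A subsequence converges to a bounded solution for $b\equiv1$, whose segment on $[0,s]$ lies in $\Cone\setminus\{0\}$. This contradicts (F1) and the case $b\equiv1$.

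(F3) \emph{In a convex well with $s>s_*$, no confined noiseless solution has a segment in $\Cone\setminus\{0\}$.}

Such a solution would be slow, and its limit set would lie in $\Cone$. Apply the first theorem of \cite{mps}. A periodic limit set would be a confined cycle, which Eq.~\eqref{sstar} excludes. Otherwise the solution itself, or a nonzero solution in its limit set, is slow and tends to zero. This contradicts (F2).

(F4) \emph{In a convex well with $s>s_*$, let $x$ be a confined noiseless solution and $b(t)=f'(x(t-s))$. Then every slow solution $u$ of Eq.~\eqref{lin} is unbounded.}

If $x\to0$, this is (F2). Otherwise suppose $u$ is bounded, and note that $v=\dot x$ also solves Eq.~\eqref{lin} after a time $s$. Along a suitable sequence of times tending to infinity, the translates of $x,u,v$ converge locally uniformly to $\bar x,\bar u,\bar v$, with $\bar x(-s)\ne0$. We have $\bar u_0\in\Cone$, whereas $\bar v_0=-f(\bar x_{-s})\notin\Cone$ by (F3).

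Let $\lambda_*$ be the supremum of those $\lambda$ for which the segments of $u+\lambda v$ eventually lie in $\Cone$. It is positive, because $u$ has a zero-free segment. Each such $\lambda$ has $\bar u_0+\lambda\bar v_0\in\Cone$. Since $\Cone$ is closed and $\bar v_0\notin\Cone$, it follows that $\lambda_*<\infty$ and $\bar u_0+\lambda_*\bar v_0\in\Cone$. This segment is nonzero, as $-\bar u_0\in\Cone$ and $\lambda_*\bar v_0\notin\Cone$.

By (F1), $\bar u+\lambda_*\bar v$ has a zero-free segment. The same then holds for $\bar u+\lambda\bar v$ with some $\lambda>\lambda_*$, and hence for $u+\lambda v$. This contradicts the definition of $\lambda_*$.

\medskip
\noindent\emph{Derivation of the escape law:}
Rescale lengths so that $L=1$. Let $G$ be the response function of $\dot x=-x(t-s)$. Its spectral expansion \cite{diekmann} is $G={\rm Re}[2e^{zt}/(1+sz)]+G_1$, where $G_1$ and $\dot G_1$ are $O(e^{\nu't})$ for some $0<\nu'<\mu$. Fix $\nu$ with $\max(\nu',\mu/2)<\nu<\mu$. With $N(x)=x-f(x)$, Eq.~\eqref{model} reads $x=\epsilon Y+\mathcal N[x]$, where
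\begin{align*}
Y(t)&=\int_0^tG(t-r)\,dW(r),\\
\mathcal N[x](t)&=\int_{-\infty}^tG(t-r)\,N\big(x(r-s)\big)\,dr,
\end{align*}
and $Y=0$ for $t<0$. Integrate by parts, and use that $\sup_{t\ge0}|W(t)|/(1+t)$ has a finite second moment. This gives
\begin{equation}
|\epsilon Y(t)-{\rm Re}(\zeta e^{zt})|\le\epsilon Ve^{\nu t}\quad\text{for all real }t,
\label{rem}
\end{equation}
with $V$ independent of $\epsilon$ and $\langle V^2\rangle<\infty$.

Put $\eta=\epsilon Ve^{\nu\Tenv}=\epsilon VR^{-\nu/\mu}$. The variable $\zeta/\epsilon$ is a nondegenerate planar Gaussian, and $2\nu/\mu<2$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\langle\eta\rangle\le C\epsilon^{1-\nu/\mu}.
\label{eta}
\end{equation}

Use the norm $\|\psi\|=\sup_{t\le t_-}e^{-\nu t}|\psi(t)|$. Since $N(0)=N'(0)=0$, $|G|\le Ce^{\mu t}$ and $2\nu>\mu$, for $t\le t_-$ we have
\[
\big|\mathcal N[\psi]-\mathcal N[\tilde\psi]\big|(t)\le C\big(\|\psi\|+\|\tilde\psi\|\big)\|\psi-\tilde\psi\|\,e^{2\nu t}.
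\]
Choose $t_-<0$ so negative that $4e^{\nu t_-}<1$ and $\mathcal N$ contracts the ball $\|\psi\|\le4$ by a factor $\frac12$. The equation $\psi=e^{\mu t}\cos(\omega t+\theta)+\mathcal N[\psi]$ then has a unique solution in this ball. Continued forward in time, it is the ray $X_\theta$.

By Eq.~\eqref{rem}, $x(\Tenv+\cdot)$ solves the same equation with an additional source of norm at most $\eta$. For $\eta\le1$ this perturbed equation also has a fixed point in the ball. The fixed point vanishes before $-\Tenv$, as its source does, so it equals $x(\Tenv+\cdot)$ by forward uniqueness. The two fixed points differ by at most $2\eta$ in norm. Gronwall's inequality extends the comparison to any fixed $t_+$:
\begin{equation}
\sup_{t\le t_+}|x(\Tenv+t)-X_\theta(t)|\le C(t_+)\,\eta\qquad(\eta\le1).
\label{shadow}
\end{equation}
The same estimate shows that $X_\theta$ is continuous in $\theta$.

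Every ray reaches a wall, by (F3) in case (II) and by the main text in case (III). It arrives with zero velocity only if $X_\theta(h-s)=0$. At most one ray does so at each wall. To see this, align two such rays at their arrival times. Their difference obeys Eq.~\eqref{lin} until then, because $f'>0$ at all the delayed positions involved. Its leading mode as $t\to-\infty$ is nonzero, so it is slow. Yet it has two zeros a time $s$ apart, a contradiction.

Remove small neighborhoods of these two phases at most. On the remaining compact set of phases the rays cross the wall transversally, so Eq.~\eqref{shadow} gives $\T-\Tenv-h(\theta)\to0$ uniformly as $\eta\to0$.

If $\rho(r,\phi)$ is the planar density of $\zeta/\epsilon$, the density of $\theta$ is at most $\int_0^\infty\max_\phi\rho(r,\phi)\,r\,dr$, for every $\epsilon$. The removed neighborhoods thus have uniformly small probability. Together with Eq.~\eqref{eta}, this proves Eq.~\eqref{pathlaw} in probability. The density bound also makes $h(\theta)$ bounded in probability, which completes (III).

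\medskip
\noindent\emph{Control of the mean:}
Let the well be convex and $s>s_*$. An unusually small seed can leave the particle near a rapidly oscillating confined orbit. Without noise such oscillations are known to be nongeneric \cite{walther,mpw}. We need a quantitative statement: for small $\epsilon$ and \emph{every} continuous history in $[-L,L]$,
\begin{equation}
P\big(\T>C\ln(1/\epsilon)\big)\le\tfrac12 .
\label{uniform}
\end{equation}
The proof shows that two components of the noise must fall in a set of very small area for the particle to survive.

Choose linear combinations $q_1,q_2$ of $\min(t,s)$ and $\min(t,s)^2$ whose derivatives are orthonormal in $L^2$. Write $W=\xi_1q_1+\xi_2q_2+W^\perp$, where $\boldsymbol\xi=(\xi_1,\xi_2)$ is standard Gaussian and independent of $W^\perp$. Fix $W^\perp$, the history, and a time $t\ge6s$. Consider the $C^1$ map
\[
\Psi(\boldsymbol\xi)=\big(x(t),x(t-s)\big).
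\]

On $[0,s]$ the force depends only on the history. Two values of $\boldsymbol\xi$ therefore give solutions that differ there by a nonzero polynomial of degree at most two, which vanishes at $0$. This segment lies in $\Cone$, and afterwards the difference obeys Eq.~\eqref{lin}. By (F1) it is slow from time $4s$ on, so $\Psi$ is injective.

The derivative $u$ of $x$ along a unit direction of $\boldsymbol\xi$ likewise has its segments in $\Cone$. After time $s$ it solves Eq.~\eqref{lin} with $b=f'(x(\cdot-s))$. Let $r_0$ maximize $|u|$ on $[0,s]$, so that $|u(r_0)|\ge c\epsilon$. For $j\ge1$, let $r_j$ be the first time at which $|u|=2^j|u(r_0)|$. The functions $u(r_j+\cdot)/|u(r_j)|$ are uniformly bounded and Lipschitz on each compact subset of $[0,\infty)$.

Let $\Sigma$ be the set of $\boldsymbol\xi$ for which $|x|\le L$ and the noise is $\delta$-quiet up to time $t$. We establish two bounds on $\Sigma$, with constants independent of $\epsilon$, $t$, $W^\perp$, the history and the direction.

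First, there are $\delta$ and $\ell$ such that $r_{j+1}\le r_j+\ell$ whenever $r_j+\ell\le t$. If not, take counterexamples with $\delta\to0$ and $\ell\to\infty$, and shift $r_j$ to zero. By the Arzel\`a--Ascoli theorem, a subsequence of the paths converges to a confined noiseless solution. The normalized $u$ converges to a solution of its linearized equation, bounded by $2$, whose segment on $[0,s]$ lies in $\Cone\setminus\{0\}$. This contradicts (F1) and (F4).

Second, let $r_j$ be the last of these times with $r_j\le t-5s$, so that $t-r_j\le5s+\ell$. After decreasing $\delta$ if necessary,
\[
|u(t)|+|u(t-s)|\ge c\,|u(r_j)| .
\]
If not, the same limit gives a solution of Eq.~\eqref{lin} whose segment on $[0,s]$ lies in $\Cone\setminus\{0\}$, but which has two zeros a time $s$ apart in $[4s,\infty)$. This contradicts (F1).

Since $j\ge(t-6s-\ell)/\ell$, both singular values of the Jacobian of $\Psi$ are at least $c\epsilon\,2^{t/\ell}$ on $\Sigma$. But $\Psi$ maps $\Sigma$ injectively into a square of side $2L$. The area of $\Sigma$ is therefore at most $C\epsilon^{-2}4^{-t/\ell}$. The density of $\boldsymbol\xi$ is bounded, so averaging over $W^\perp$ and using Eq.~\eqref{quiet} gives
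\[
P(\T>t)\le C\epsilon^{-2}4^{-t/\ell}+C(1+t)e^{-c/D}.
\]
This proves Eq.~\eqref{uniform}. The segment process is Markov, so iteration gives $\langle\T^2\rangle=O(\ln^2\epsilon)$.

By (F3) every ray passes strictly beyond a wall. By compactness in $\theta$, all rays do so by a common margin before a common time $t_+$. Equation~\eqref{shadow} then gives an $\eta_0>0$ such that both $\T-\Tenv$ and $h(\theta)$ lie in $[t_-,t_+]$ when $\eta\le\eta_0$. On this event the error in Eq.~\eqref{pathlaw} tends to zero in mean, by bounded convergence.

The complementary event has probability $O(\epsilon^{1-\nu/\mu})$ by Eq.~\eqref{eta}. Both $\T$ and $\Tenv$ have second moments $O(\ln^2\epsilon)$, so its contribution vanishes by the Cauchy--Schwarz inequality. This proves Eq.~\eqref{pathlaw} in mean, and with it Eq.~\eqref{law}.

\medskip
\noindent\emph{The periodic intercept:}
Put $y=n/\beta$. Since $\theta=\arg\zeta+\beta^{-1}\ln(L/|\zeta|)$, Eq.~\eqref{polar} gives
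\begin{align*}
e^{2in\theta}={}&e^{in(\Lambda/\beta-\chi)}E^{-iy}\,e^{2in\alpha}\\
&\times(1+\kappa e^{-2i\alpha})^{n-iy}(1+\kappa e^{2i\alpha})^{-n-iy}.
\end{align*}
We have $\langle E^{-iy}\rangle=\Gamma(1-iy)$. Expanding both binomials and averaging over $\alpha$ leaves the phase factor $e^{in(\Lambda/\beta-\chi)}$ times
\[
\Gamma(1-iy)\sum_{j\ge0}\binom{n-iy}{n+j}\binom{-n-iy}{j}\kappa^{n+2j}=S_n .
\]
Odd harmonics of $\theta$ average to zero, by the symmetry $\zeta\to-\zeta$. Both $h$ and the density of $\theta$ are bounded, so Parseval's identity gives Eq.~\eqref{fourier} as an absolutely convergent series. This completes (II).

\end{document}
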